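\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tV}{\widetilde V}
\newcommand{\BM}{H^{\mathrm{BM}}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{t^4}}
\DeclareMathOperator{\inp}{in}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\title{Cohomology of the space of stable conformal trees}
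\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cM_\ell(S^n)$ be the space of $\ell$ distinct labeled points on the
$n$-sphere modulo M\"obius transformations. Botvinnik and Suciu constructed a
compactification $\Mbar_\ell(S^n)$ of Deligne--Mumford type. We compute its
Betti numbers in the case $n\equiv1\pmod 4$ that they left open, and we give
generators and relations for the ring $H^*(\Mbar_\ell(S^n);\Q)$ for all $\ell$
and all $n\geq2$.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the rational cohomology ring of the space
$\Mbar_\ell(S^n)$ of \emph{stable trees of conformal $n$-spheres} with $\ell$
marked points. The space was introduced by Botvinnik and Suciu \cite{BS}, under
the name \emph{quartet compactification}. It compactifies the moduli space
$\cM_\ell(S^n)$ of $\ell$ distinct labeled points on $S^n$ modulo the full
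M\"obius group. The first two members of this family are classical:
$\cM_\ell(S^1)=M_{0,\ell}(\R)$, and $\cM_\ell(S^2)$ is the quotient of
$M_{0,\ell}(\C)$ by conjugation. The cohomology ring of
$\overline M_{0,\ell}(\C)$ was found by Keel \cite{Keel}, and the rational
cohomology ring of $\overline M_{0,\ell}(\R)$ by Etingof, Henriques, Kamnitzer
and Rains \cite{EHKR}. Unlike these two spaces, $\Mbar_\ell(S^n)$ is in general
not a manifold, and it does not satisfy Poincar\'e duality.

The rational cohomology of $\Mbar_\ell(S^n)$ is studied in \cite{BS} by means
of certain \emph{Gram classes}, with results that depend on $n$ modulo $4$:
\begin{itemize}
\item for $n\not\equiv1$, all Betti numbers are computed;
\item for $n\equiv1$, the computation is reduced to an injectivity statement,
which is verified in a range;
\item for even $n$, the Gram classes are shown to generate the ring; and
\item for $n\equiv3$, some of the products are found, and for $n=3$ the ring is
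determined when $\ell\leq13$.
\end{itemize}
Here we finish the computation of the Betti numbers, and we determine the ring
for every $\ell$ and every $n\geq2$. We do not address the question of rational
formality, which is also considered in \cite{BS}.

To state the results, send the last point to infinity, and let $I$ be the set of
the other $\ell-1$ labels. A point of $\cM_\ell(S^n)$ becomes an injective map
$I\to\R^n$ up to similarity. Allowing all nonconstant maps gives a first
compactification, the \emph{shape space} $K(I)$. The space $\Mbar_\ell(S^n)$
records in addition the shape of every cluster of colliding points, so it maps
to $K(A)$ for every $A\subset I$ with $|A|\geq2$. The Gram classes are the
classes of positive degree pulled back by these maps.

The pattern of clusters is a tree. By a \emph{tree on $A$} we mean a set $T$ of
subsets of $A$ of size at least $2$, called \emph{vertices}, such that $A\in T$
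and any two vertices are nested or disjoint. The set $\inp(C)$ of
\emph{inputs} of a vertex $C$ is the partition of $C$ into the maximal vertices
properly contained in $C$ and the remaining singletons. Our first result
(Theorem~\ref{thm:betti}) says that the tree-counting formula of
\cite[Theorem H]{BS} holds in the missing case.

\smallskip
\noindent{\bf Theorem.}
{\em Let $n=2r+1\geq3$. Define $u\in\Q[t][\![x]\!]$, with no constant term in
$x$, by
\[
u=x+\sum_{a\geq n+2,\ a\ \mathrm{odd}} g_a(t)\frac{u^a}{a!},
\qquad g_a(t)=t^{\,a-2+r(2r+3)}\gauss{(a-3)/2}{r},
\]
where the bracket is a Gaussian binomial coefficient. Then the Poincar\'e
polynomial of $\Mbar_\ell(S^n)$ is the coefficient of $x^{\ell-1}/(\ell-1)!$ in
$\exp(u)$.}
\smallskip

For a tree $T$, put
\[
E(T)=\bigotimes_{C\in T}\tH^*(K(\inp(C));\Q).
\]
If two trees $T$, $T'$ share exactly one leaf $i$, we can interleave their two
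paths from the root to $i$, with each vertex carrying its side branches along.
We call the resulting trees $R$ the \emph{shuffles} of $T$ and $T'$
(Definition~\ref{def:shuffle}). For each of them $E(R)=E(T)\otimes E(T')$. Our
second result (Theorem~\ref{thm:odd}) is the following presentation.

\smallskip
\noindent{\bf Theorem.}
{\em Let $n\geq3$ be odd. The graded commutative algebra
$H^*(\Mbar_\ell(S^n);\Q)$ is generated by classes $\omega_T(x)$, linear in
$x\in E(T)$, where $T$ runs over the trees on subsets of $I$. For trees $T$ on
$A$ and $T'$ on $B$ we have
\begin{enumerate}
\item[(i)] $\omega_T(x)\,\omega_{T'}(x')=\sum_R\omega_R(x\otimes x')$, summed
over the shuffles $R$ of $T$ and $T'$, if $|A\cap B|=1$;
\item[(ii)] $\omega_T(x)\,\omega_{T'}(x')=0$ if $|A\cap B|\geq2$;
\end{enumerate}
and these relations generate all others.}
\smallskip

For even $n$ the presentation (Theorem~\ref{thm:even}) is of a different kind,
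and is much easier to prove. It is modeled on the one that De Concini and
Procesi \cite{DP} give for complex wonderful models.

For odd $n$ the main difficulty is to lift cycles from $K(I)$ to the
compactification. We do this first over the locus of configurations that span at
least $n-1$ dimensions. There $SO(n)$ acts freely, and every cycle is the cap
product of a fundamental class with a polynomial in the Pontryagin classes. The
boundaries of these relative cycles then account for all obstructions to
lifting. Relation (i) comes from an integration of Pontryagin classes along a
fiber, and relation (ii) from a parity argument.

Section~\ref{s:background} sets up a model for the compactification, together
with its composition and forgetful maps. Section~\ref{s:strata} describes the
strata and factors the map to $K(I)$ into elementary modifications.
Section~\ref{s:betti} constructs the cycles and computes the Betti numbers.
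Section~\ref{s:ring} proves the relations, and then uses the additive results to
show that there are no others.

\section{Background}\label{s:background}

Fix $n\geq2$. All homology and cohomology has rational coefficients, and the
Koszul sign rule applies to all tensor products and pairings. We write $\BM_*$
for Borel--Moore homology. Sets of labels are finite and nonempty.

\subsection{Shape spaces and the compactification}
Let $W_I=\{w\in\R^I\mid\sum w_i=0\}$. A map of sets $A\to I$ induces a linear map
$W_A\to W_I$. If $A\cap B\neq\varnothing$, then $W_{A\cup B}=W_A+W_B$, and the
sum is direct if $|A\cap B|=1$. A configuration $(x_i)_{i\in I}$ in $\R^n$ is
determined up to isometry by the quadratic form $|\sum w_ix_i|^2$ on $W_I$.

\begin{definition}
For $|I|\geq2$, let $K(I)$ be the space of nonzero positive semidefinite forms of
rank at most $n$ on $W_I$, modulo positive scalars. Let
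\[
M(I)\subset\prod_{B\subset I,\ |B|\geq2}K(B)
\]
be the set of tuples $(q_B)$ such that
\begin{equation}\label{eq:compat}
q_C|_{W_B}\in\R_{\geq0}\,q_B\qquad\text{whenever }B\subset C.
\end{equation}
Let $b\colon M(I)\to K(I)$ be the projection. If $|I|=1$, then $M(I)$ is a point.
\end{definition}

This imitates the constructions of \cite{FM,DP}. In
Proposition~\ref{prop:quartet} we check that $M(I)=\Mbar_{|I|+1}(S^n)$.

Both $K(I)$ and $M(I)$ are compact and semialgebraic. A point of $K(I)$
partitions $I$ into blocks $J$ of coinciding points, and it determines $q_B$
unless $B$ lies in a block. The fiber of $b$ over this point is therefore
$\prod_JM(J)$. By induction, $M(I)$ is connected.

\subsection{Composition and forgetful maps}
For $A\subset I$, projection gives a \emph{forgetful map}
$f_A\colon M(I)\to M(A)$. For $S\subset I$, let $I/S$ be the set obtained by
collapsing $S$ to one element, and write $\bar C$ for the image of $C$ in $I/S$.
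The \emph{composition}
\[
M(I/S)\times M(S)\to M(I),\qquad (q,q')\mapsto q\circ q',
\]
is defined as follows: $(q\circ q')_C$ is $q'_C$ if $C\subset S$, and is the
pullback of $q_{\bar C}$ otherwise. These maps make $M$ an operad. We have
\begin{equation}\label{eq:forget}
f_A(q\circ q')=
\begin{cases}
f_{\bar A}(q)\circ f_{A\cap S}(q')&\text{if }A\cap S\neq\varnothing,\\
f_A(q)&\text{otherwise.}
\end{cases}
\end{equation}
If $S\neq I$, then $b(q\circ q')$ depends only on $b(q)$, and has the same rank.

For a partition $\pi$ of $I$, let $f_\pi\colon M(I)\to\prod_{J\in\pi}M(J)$ be the
product of the $f_J$. Let $\mu_\pi$ be the section of $f_\pi$ given by composing
with a fixed collinear configuration in $M(\pi)$.

\begin{definition}
A class in $H_*(M(I))$ is \emph{connected} if it is killed by $(f_\pi)_*$ for all
$\pi\neq\{I\}$. We write $\cC(I)$ for the space of connected classes, and put
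$H_\pi=(\mu_\pi)_*\bigl(\bigotimes_{J\in\pi}\cC(J)\bigr)$.
\end{definition}

Thus $\cC(I)=\Q$ if $|I|=1$, and $\cC(I)$ lies in positive degrees otherwise.
The decomposition in the next lemma is a case of the structure theory of Hopf
monoids \cite{AM}, which is also used in \cite{BS}.

\begin{lemma}\label{lem:partitions}
We have $H_*(M(I))=\bigoplus_\pi H_\pi$. The map $(f_\sigma)_*$ kills $H_\pi$
unless $\pi$ refines $\sigma$, in which case it maps $H_\pi$ isomorphically onto
$\bigotimes_{A\in\sigma}H_{\pi|A}$. A composite of connected classes is
connected.
\end{lemma}

\begin{proof}
Put $e_\pi=(\mu_\pi f_\pi)_*$. By \eqref{eq:forget} and the connectedness of the
spaces $M(\pi)$, we have $e_\sigma e_\pi=e_{\sigma\wedge\pi}$, where $\wedge$
denotes common refinement. So the $e_\pi$ are commuting idempotents. On any
simultaneous eigenspace, the $\sigma$ with $e_\sigma=1$ are the coarsenings of a
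single partition $\pi$. That eigenspace consists of the classes in the image of
$(\mu_\pi)_*$ that are killed by $(f_\sigma)_*$ for all $\sigma$ strictly finer
than $\pi$. By the K\"unneth formula it is $H_\pi$. Together with
\eqref{eq:forget}, this proves the first two assertions.

For the last, let $\pi\neq\{I\}$. The map $(q,q')\mapsto f_\pi(q\circ q')$
factors through $f_{\pi/S}\times\mathrm{id}$ if $S$ lies in a block of $\pi$, and
through $\mathrm{id}\times f_{\pi|S}$ if it does not.
\end{proof}

\section{Stratifications and partial compactifications}\label{s:strata}

\subsection{The stratification}\label{ss:strata}
Let $|I|\geq2$. Iterating the description of the fibers of $b$ attaches a tree
on $I$ to each point $q$ of $M(I)$: the inputs of a vertex $C$ are the blocks of
coinciding points of $q_C$. The points with a given tree $T$ form a stratum
\[
M_T\cong\prod_{C\in T}K^{\neq}(\inp(C)),
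\]
where $K^{\neq}\subset K$ is the locus of configurations of distinct points. Any
point of $M_T$ is a limit of configurations of distinct points, obtained by
inserting smaller and smaller copies of the clusters. Hence the open stratum
$K^{\neq}(I)=\cM_{|I|+1}(S^n)$ is dense.

Write $d_{ij}$ for the distances in a configuration. Its \emph{quartet
invariants} are the ratios $(d_{ij}:d_{ik}:d_{jk})$, for the quartets containing
the point at infinity, and $(d_{ij}d_{kl}:d_{ik}d_{jl}:d_{il}d_{jk})$, for the
others. By definition \cite[Theorem D]{BS}, $\Mbar_\ell(S^n)$ is the closure of
the image of $\cM_\ell(S^n)$ under all the quartet invariants.

\begin{proposition}\label{prop:quartet}
If $\ell=|I|+1\geq4$, the quartet invariants extend to a homeomorphism
$M(I)\to\Mbar_\ell(S^n)$.
\end{proposition}

\begin{proof}
The invariants of the first kind are equivalent to the coordinates $q_B$ with
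$|B|=3$. Let $B=\{i,j,k,l\}$. The invariant of the second kind is a continuous
function of $q_B$, except where three points, say $i,j,k$, coincide. Near such a
point of $M(I)$, take $d_{ij},d_{ik},d_{jk}$ from $q_{\{i,j,k\}}$, and the other
three distances, which are nonzero, from $q_B$. This gives the same ratio on the
open stratum. So the map extends continuously. It is onto by compactness and
density, and it remains to prove injectivity.

Suppose that $q$ and $q'$ agree on all triples, and let $|B|\geq3$. The pairs
with $d_{ij}\neq0$ for $q_B$ form a connected graph on $B$, so one of them has
$d_{ij}\neq0$ for $q'_B$ as well. Scale both forms so that $d_{ij}=1$. By
\eqref{eq:compat} they have the same distances $d_{ik}$, $d_{jk}$ for every $k$.
One of these two is nonzero, say $d_{ik}$, and the triple $\{i,k,l\}$ shows that
they have the same $d_{kl}$. Hence $q_B=q'_B$.
\end{proof}

\subsection{Partial compactifications}
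Let $\cG$ be a nonempty family of subsets of $I$ of size at least $2$, closed
under passing to supersets. Define $M_\cG\subset\prod_{C\in\cG}K(C)$ by the
conditions \eqref{eq:compat}. The smallest family gives $K(I)$ and the largest
gives $M(I)$. Suppose that $B\notin\cG$ and that $\cG'=\cG\cup\{B\}$ is another
such family. The images of the members of $\cG$ in $I/B$ form a family $\cG/B$
of the same kind.

\begin{lemma}\label{lem:modification}
Let $Z\subset M_\cG$ be the closed set where $q_C|_{W_B}=0$ for all
$C\supsetneq B$. Pulling back forms identifies $M_{\cG/B}$ with $Z$. The
projection $M_{\cG'}\to M_\cG$ is a homeomorphism over the complement of $Z$,
and the preimage of $Z$ is $Z\times K(B)$.
\end{lemma}

\begin{proof}
Let $q\in Z$. The forms $q_C$ with $C\supsetneq B$ are semidefinite, so they
descend to $W_C/W_B=W_{\bar C}$. If $C\in\cG$ meets $B$, then $q_{C\cup B}$ is
nonzero on $W_C$, since $W_C+W_B=W_{C\cup B}$; hence it determines $q_C$. This
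proves the first assertion.

No member of $\cG$ lies in $B$, so $q_B$ is unconstrained over $Z$. Off $Z$ there
is at most one choice of $q_B$. To see that there is one, suppose that $q_C$ and
$q_{C'}$ are both nonzero on $W_B$. The form $q_{C\cup C'}$ is nonzero on $W_C$
or on $W_{C'}$, hence on $W_B$. So $q_C|_{W_B}$ and $q_{C'}|_{W_B}$ are both
positive multiples of $q_{C\cup C'}|_{W_B}$. Finally, a proper continuous
bijection is a homeomorphism.
\end{proof}

By a \emph{rank condition} we mean the requirement that the rank of $q_I$ lie in
a given interval. We mark the corresponding locally closed subspaces with a
star. Lemma~\ref{lem:modification} gives a Mayer--Vietoris sequence. After
cancelling the summand $\BM_*(Z^\star)\otimes H_0(K(B))$, it becomes the long
exact sequence
\begin{equation}\label{eq:les}
\cdots\to\BM_*(M^\star_{\cG/B})\otimes\tH_*(K(B))\to
\BM_*(M^\star_{\cG'})\to\BM_*(M^\star_\cG)\to\cdots.
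\end{equation}

\begin{proposition}\label{prop:basis}
Fix a rank condition. Suppose that we are given graded subspaces
\begin{align*}
\Lambda(J)&\subset\BM_*(M^\star(J))&&\text{for }2\leq|J|\leq|I|,\\
\Gamma(J)&\subset H_*(M(J))&&\text{for }2\leq|J|<|I|,
\end{align*}
that $b_*$ maps isomorphically onto $\BM_*(K^\star(J))$ and $\tH_*(K(J))$,
respectively. Then composition gives an isomorphism
\[
\bigoplus_T\Bigl(\Lambda(\inp(I))\otimes\bigotimes_{C\in T,\ C\neq I}
\Gamma(\inp(C))\Bigr)\longrightarrow\BM_*(M^\star(I)),
\]
where $T$ runs over the trees on $I$.
\end{proposition}

\begin{proof}
We show that the sum over the trees $T\subset\cG$ maps isomorphically onto
$\BM_*(M^\star_\cG)$, by induction on $|I|$ and then on $|\cG|$. For $\cG=\{I\}$
this is the hypothesis. If it holds for $\cG$, then
$\BM_*(M^\star_{\cG'})\to\BM_*(M^\star_\cG)$ is onto, so \eqref{eq:les} is short
exact. The trees in $\cG'$ containing $B$ correspond to the trees on $I/B$
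contained in $\cG/B$. Moreover, the map
$M^\star(I/B)\times M(B)\to M^\star_{\cG'}$ is the product of the projections to
$M^\star_{\cG/B}$ and $K(B)$. By induction, the sum over these trees maps
isomorphically onto the left term of \eqref{eq:les}. The claim for $\cG'$
follows.
\end{proof}

\section{Betti numbers}\label{s:betti}

In this section $n=2r+1\geq3$ and $G=SO(n)$. The ring $H^*(BG)$ is the polynomial
ring on the $r$ Pontryagin classes.

\subsection{Configurations of large rank}
Let $d=|I|-1\geq1$, and let $K'(I)\subset K(I)$ be the locus of rank at most
$n-2$. The inclusion is null-homotopic, by $q\mapsto(1-s)q+sq_0$ with $q$ of
trace one and $q_0$ a fixed form of rank one. So there are exact sequences
\begin{equation}\label{eq:ses}
0\to\tH_k(K(I))\to H_k(K(I),K'(I))\xrightarrow{\ \partial\ }\tH_{k-1}(K'(I))\to0.
\end{equation}
We regard the first term as a subspace of the second.

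Let $S^\circ$ be the set of maps of rank at least $n-1$ in the unit sphere of
$\Hom(W_I,\R^n)$. The group $G$ acts freely on it. The quotient
$V(I)=S^\circ/G$ is a manifold of dimension $nd-1-\dim G$, and is empty if
$d<2r$. Every $P\in H^*(BG)$ defines a characteristic class on $V(I)$, which we
also call $P$. Since $O(n)=G\times\{\pm1\}$, we have
\[
K(I)\smallsetminus K'(I)=V(I)/\{\pm1\}.
\]
Fix an orientation of $G$. An orientation of $W_I$ then orients $V(I)$, and
since $n$ is odd, reversing the one reverses the other. The element $-1$
multiplies the orientation of $V(I)$ by $(-1)^d$.

\begin{lemma}\label{lem:grass}
The map $H^*(BG)\to H^*(V(I))$ is onto, and $V(I)$ has Poincar\'e polynomial
$\gauss{\lfloor d/2\rfloor}{r}$.
\end{lemma}

\begin{proof}
We may assume $d\geq2r$. Let $\widetilde S\subset S^\circ\times\RP^{n-1}$ be the
set of pairs $(x,\lambda)$ with $\operatorname{im}x+\lambda=\R^n$. Its
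complement is a closed submanifold, fibered in hyperplanes $\RP^{n-2}$ over the
locus of rank $n-1$. The normal bundle of this submanifold is nonorientable on
each fiber. As $n-2$ is odd, $\RP^{n-2}$ has no homology with coefficients in
the nontrivial sign system. By the Thom isomorphism,
$H_*(S^\circ\times\RP^{n-1},\widetilde S)=0$. Since $\RP^{n-1}$ is rationally
acyclic, $\widetilde S\to S^\circ$ is a rational homology equivalence. Hence so
is $\widetilde S/G\to V(I)$.

The stabilizer of a line $\lambda$ in $G$ is $O(2r)$. Shrink the
$\lambda$-component of $x$ to zero, and apply polar decomposition to the
surjection $W_I\to\lambda^\perp$. This retracts $\widetilde S/G$ onto the real
Grassmannian $\Gr_{2r}(W_I)$. The associated bundle of rank $n$ is the sum of
the tautological bundle and its determinant. It is classical that the rational
cohomology of $\Gr_{2r}(\R^d)$ is generated by the Pontryagin classes of the
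tautological bundle and has the stated Poincar\'e polynomial
\cite{Borel,Takeuchi}.
\end{proof}

In particular, $-1$ acts trivially on $H^*(V(I))$. By Poincar\'e duality,
$H_*(K(I),K'(I))$ is zero if $d$ is odd, and is identified with $\BM_*(V(I))$ if
$d$ is even. In either case it consists of the images of the classes
$P\cap[V(I)]$. As a first application we recover the known Betti numbers of the
shape spaces (\cite{KBCL}, \cite[Theorem F]{BS}).

\begin{corollary}\label{cor:shape}
Let $a=|I|\geq2$. The Poincar\'e polynomial $g_a(t)$ of $\tH_*(K(I))$ is zero if
$a$ is even, and is $t^{\,a-2+r(2r+3)}\gauss{(a-3)/2}{r}$ if $a$ is odd.
\end{corollary}

\begin{proof}
The space $K'(I)$ is the shape space for $n-2$. We use \eqref{eq:ses} and
induction on $r$, starting from $\RP^{d-1}$ for $r=0$. The case of odd $d$ is
immediate. If $d=2e$, the middle term of \eqref{eq:ses} has Poincar\'e
polynomial
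\[
t^{\,d-1+2r^2-r}\gauss{e}{r}
=t^{\,d-1+r(2r+3)}\gauss{e-1}{r}+t\cdot t^{\,d-1+(r-1)(2r+1)}\gauss{e-1}{r-1},
\]
and the second summand is the contribution of $K'(I)$.
\end{proof}

\subsection{Lifting cycles to $M(I)$}\label{ss:lifting}
Put
\[
Y(I)=b^{-1}(K'(I)),\qquad N(I)=H_*(M(I),Y(I))=\BM_*(M(I)\smallsetminus Y(I)),
\]
and let $\tV(I)=M(I)\times_{K(I)}V(I)$. Over the open stratum of $M(I)$, the
space $\tV(I)$ is a dense open subset of $V(I)$. Over a stratum $M_T$ it is an
open subset of
\[
V(\inp(I))\times\prod_{C\in T,\ C\neq I}K(\inp(C)).
\]
Now $\sum_{C\in T}(|\inp(C)|-1)=|I|-1$. Also $\dim K(J)\leq n(|J|-1)-2$, because
the orbits of $O(n)$ on the unit sphere of $\Hom(W_J,\R^n)$ have positive
dimension. So the part of $\tV(I)$ over $M_T$ has codimension at least $2$ when
$T\neq\{I\}$. The fundamental class of the open part therefore extends uniquely
to a Borel--Moore class $[\tV(I)]$, and this class maps to $[V(I)]$.

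\begin{definition}
For $P\in H^*(BG)$, let $z_I(P)\in N(I)$ be the image of $P\cap[\tV(I)]$.
\end{definition}

The class $z_I(P)$ changes sign with the orientation of $W_I$, and permutations
of $I$ act on it by their sign. By the projection formula, the classes
$b_*z_I(P)$ exhaust $H_*(K(I),K'(I))$. So we can choose graded subspaces
\[
\Lambda_0(I)\subset z_I(H^*(BG)),
\]
compatible with bijections, that $\partial b_*$ maps isomorphically onto
$\tH_{*-1}(K'(I))$. Let $N_0(I)\subset N(I)$ be the span of the images of the
compositions
\[
\Lambda_0(\pi)\otimes\bigotimes_{J\in\pi}\cC(J)\to N(I),\qquad\pi\neq\{I\}.
\]

\begin{theorem}\label{thm:free}
Let $|I|\geq2$.
\begin{enumerate}
\item[(a)] The map $\cC(I)\to N(I)$ is injective, and $N(I)=\cC(I)\oplus N_0(I)$.
\item[(b)] Let $\epsilon\colon N(I)\to\cC(I)$ be the projection. If $\nu\in N(I)$
and $\partial b_*\nu=0$, then $b_*\epsilon\nu=b_*\nu$. In particular
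$b_*\colon\cC(I)\to\tH_*(K(I))$ is onto.
\item[(c)] For $2\leq|J|\leq|I|$, let $\Gamma(J)\subset\cC(J)$ be any graded
subspace that maps isomorphically onto $\tH_*(K(J))$. Put
$\Gamma(T)=\bigotimes_{C\in T}\Gamma(\inp(C))$. Then composition gives an
isomorphism $\bigoplus_T\Gamma(T)\to\cC(I)$, where $T$ runs over the trees
on~$I$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $|I|$. Put $D=\bigoplus_{\pi\neq\{I\}}H_\pi$, so that
$H_*(M(I))=\cC(I)\oplus D$.

(a) Apply Proposition~\ref{prop:basis} to the condition that the rank be at most
$n-2$. Take $\Lambda(J)=\Q[\mathrm{pt}]\oplus\partial\Lambda_0(J)$, where the
point is a collinear configuration. By (c) for smaller sets, the conclusion reads
\[
H_*(Y(I))\cong\bigoplus_{\pi\neq\{I\}}
\bigl(\Q[\mathrm{pt}]\oplus\partial\Lambda_0(\pi)\bigr)\otimes
\bigotimes_{J\in\pi}\cC(J).
\]
The terms involving $[\mathrm{pt}]$ map isomorphically onto $D\subset H_*(M(I))$.
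The other terms are the isomorphic image of $N_0(I)$ under $\partial$, so they
map to zero. Thus $H_*(Y(I))\to H_*(M(I))$ has image $D$ and kernel
$\partial N_0(I)$. Now (a) follows from the exact sequence of the pair.

(b) The map $b_*$ kills every composite in which a class of positive degree is
inserted into a proper subset of $I$. Hence $b_*N_0(I)=b_*\Lambda_0(I)$, and
$b_*(\nu-\epsilon\nu)=b_*\lambda$ for some $\lambda\in\Lambda_0(I)$. Applying
$\partial$ gives $\lambda=0$. Surjectivity follows from \eqref{eq:ses}, since
$b_*$ maps $N(I)$ onto $H_*(K(I),K'(I))$.

(c) Apply Proposition~\ref{prop:basis} with no restriction on the rank and with
$\Lambda(J)=\Q[\mathrm{pt}]\oplus\Gamma(J)$. It gives
$H_*(M(I))=D\oplus\bigoplus_T\Gamma(T)$. The second summand lies in $\cC(I)$ by
Lemma~\ref{lem:partitions}, so it equals $\cC(I)$.
\end{proof}

\begin{corollary}\label{cor:parity}
If $|I|$ is even, then $\cC(I)=N(I)=0$.
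\end{corollary}

\begin{proof}
The spaces $\Gamma(J)$ and $\Lambda_0(J)$ vanish when $|J|$ is even. A tree in
which every vertex has an odd number of inputs has an odd number of leaves.
\end{proof}

\subsection{Counting trees}

\begin{theorem}\label{thm:betti}
Let $n\geq3$ be odd, and let $P_m(t)$ be the Poincar\'e polynomial of $M(I)$ for
$|I|=m$. Then
\[
1+\sum_{m\geq1}P_m(t)\frac{x^m}{m!}=\exp(u),\qquad\text{where}\quad
u=x+\sum_{a\geq2}g_a(t)\frac{u^a}{a!},\quad u|_{x=0}=0.
\]
\end{theorem}

\begin{proof}
Let $u$ be the exponential generating function of the graded spaces $\cC(I)$.
The first equation is Lemma~\ref{lem:partitions}. The second follows from
Theorem~\ref{thm:free}(c), on grouping the trees by the inputs of the root.
\end{proof}

For example, the Poincar\'e polynomial of $\Mbar_{14}(S^5)$ is
\[
1+1716\,t^{19}+715\,t^{21}\gauss32+78\,t^{23}\gauss42+t^{25}\gauss52
+1716\,t^{38}.
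\]

\section{Cohomology}\label{s:ring}

We now state the two presentations in full. Suppose first that $n$ is odd.

\begin{definition}\label{def:shuffle}
Let $T$ and $T'$ be trees on $A$ and $B$, with $A\cap B=\{i\}$. Let
$C_1\subset\dots\subset C_k$ and $C'_1\subset\dots\subset C'_l$ be their vertices
containing $i$, and put $C_0=C'_0=\{i\}$. Choose a lattice path from $(0,0)$ to
$(k,l)$ with steps $(1,0)$ and $(0,1)$. The corresponding \emph{shuffle} is the
tree $R$ on $A\cup B$ consisting of the vertices of $T$ and $T'$ that do not
contain $i$, and the sets $C_s\cup C'_{s'}$ for $(s,s')\neq(0,0)$ on the path.
\end{definition}

Match $C_s\cup C'_{s'}$ with $C_s$ or with $C'_{s'}$, according to the step that
ends at $(s,s')$. This identifies $R$ with $T\sqcup T'$, and it identifies the
inputs of corresponding vertices. Thus $E(R)=E(T)\otimes E(T')$.

Given subspaces $\Gamma(J)$ as in Theorem~\ref{thm:free}, the space $E(T)$ is
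dual to $\Gamma(T)$. Let $T$ be a tree on $A\subset I$. Extend $x\in E(T)$ to a
functional on $H_*(M(A))$ that vanishes on the other $\Gamma(T')$ and on all
$H_\pi$ with $\pi\neq\{A\}$. Let $\omega_T(x)\in H^*(M(I))$ be its pullback by
$f_A$. If $T=\{A\}$, this is the Gram class $f_A^*b^*x$.

\begin{theorem}\label{thm:odd}
Let $n\geq3$ be odd. For a suitable choice of the $\Gamma(J)$, compatible with
bijections, $H^*(M(I))$ is the graded commutative algebra generated by the
$\omega_T(x)$, subject to linearity in $x$ and to the following relations, for
trees $T$ on $A$ and $T'$ on $B$:
\begin{enumerate}
\item[(i)] $\omega_T(x)\,\omega_{T'}(x')=\sum_R\omega_R(x\otimes x')$, summed
over the shuffles, if $|A\cap B|=1$;
\item[(ii)] $\omega_T(x)\,\omega_{T'}(x')=0$ if $|A\cap B|\geq2$.
\end{enumerate}
\end{theorem}

For Gram classes and $n\equiv3\pmod4$, relation (ii) is part of
\cite[Theorem I]{BS}.

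Suppose next that $n=2r$ is even. Fix $m\geq|I|$, and let $\mathbf K$ be the
space of nonzero positive semidefinite forms of rank at most $n$ on $\R^m$,
modulo scaling. Put $\mathbf H=\tH^*(\mathbf K)$. A surjection $\R^m\to W_B$
induces a map $\iota_B\colon K(B)\to\mathbf K$. Since $m>\dim W_B$, these
surjections form a connected space, so $\iota_B$ is well defined up to homotopy.
Let $\mathbf H_a\subset\mathbf H$ be the kernel of $\iota_B^*$ for $|B|=a$.

We use the following facts from \cite[Theorem F]{BS}. The map
$\iota_B^*\colon\mathbf H\to\tH^*(K(B))$ is onto. The space $\mathbf H$ has a
basis $\chi_S$, of degree $r-1+4\sum_{k\in S}k$, indexed by the sets $S$ of $r$
positive integers with $2\max S+1\leq m$. The subspace $\mathbf H_a$ is spanned
by the $\chi_S$ with $2\max S+2>a$. All products in $\mathbf H$ vanish if
$n\geq4$. If $n=2$, then $\mathbf K$ is $\mathbb{CP}^{m-1}$ modulo conjugation,
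so its cohomology is a truncated polynomial ring on a class of degree $4$.

For $B\subset I$ with $|B|\geq2$ and $\chi\in\mathbf H$, put
$\omega_B(\chi)=f_B^*b^*\iota_B^*\chi$.

\begin{theorem}\label{thm:even}
Let $n\geq2$ be even. Then $H^*(M(I))$ is the graded commutative algebra
generated by the $\omega_B(\chi)$, subject to linearity in $\chi$ and to the
following relations:
\begin{enumerate}
\item[(iii)] $\omega_B(\chi)\,\omega_B(\chi')=\omega_B(\chi\chi')$;
\item[(iv)] $\bigl(\omega_{A\cup B}(\chi)-\omega_A(\chi)\bigr)
\bigl(\omega_{A\cup B}(\chi')-\omega_B(\chi')\bigr)=0$ if
$A\cap B\neq\varnothing$;
\item[(v)] $\omega_C(\chi)\prod_{j=1}^k
\bigl(\omega_C(\chi_j)-\omega_{B_j}(\chi_j)\bigr)=0$ if $k\geq0$, the $B_j$ are
disjoint proper subsets of $C$, and $\chi\in\mathbf H_a$ for
$a=|C|-\sum_j(|B_j|-1)$.
\end{enumerate}
\end{theorem}

That these classes generate is already proved in \cite{BS}. The new assertion is
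the list of relations.

\subsection{Choice of generators}\label{ss:generators}
Let $n=2r+1$. A \emph{splitting} of $I$ is a pair $(A,B)$ with $A\cup B=I$ and
$|A\cap B|=1$. It is \emph{proper} if $|A|,|B|\geq2$. Put
$\delta_{A,B}=(f_A,f_B)_*$. We call a class in $\cC(I)$ \emph{primitive} if it is
killed by $\delta_{A,B}$ for all proper splittings. The goal of this subsection
is to choose the $\Gamma(I)$ to be primitive.

If $\pi\neq\{A\}$ is a partition of $A$, then $(f_\pi f_A,f_B)$ factors through
$f_{\pi'}$, where $\pi'$ is obtained by adding $B$ to the block that meets it.
The same holds with $A$ and $B$ exchanged. Hence $\delta_{A,B}$ maps $\cC(I)$ to
$\cC(A)\otimes\cC(B)$.

For a singleton put $Y=\varnothing$, $N=\Q$ and $N_0=0$. A nonzero semidefinite
form on $W_I=W_A\oplus W_B$ is nonzero on one of the summands, and restriction
does not increase rank. So $(f_A,f_B)$ maps $Y(I)$ into
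$(Y(A)\times M(B))\cup(M(A)\times Y(B))$, and we also have
$\delta_{A,B}\colon N(I)\to N(A)\otimes N(B)$.

\begin{lemma}\label{lem:rules}
Let $(A,B)$ be a splitting with $A\cap B=\{i\}$. Let $y\in\cC(S)$ and
$\nu\in N(I/S)$.
\begin{enumerate}
\item[(a)] If $i\in S$, then $\delta_{A,B}(\nu\circ y)=
(\delta_{\bar A,\bar B}\nu)\circ(\delta_{A\cap S,B\cap S}\,y)$, composed factor
by factor.
\item[(b)] If $S\subset A\smallsetminus\{i\}$, then $\delta_{A,B}(\nu\circ y)$ is
obtained from $\delta_{\bar A,B}\nu$ by composing the first factor with $y$;
similarly if $S\subset B\smallsetminus\{i\}$.
\item[(c)] In all other cases $\delta_{A,B}(\nu\circ y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
These follow from \eqref{eq:forget}. In case (c) the map factors through
$\mathrm{id}\times f_\pi$, for the partition $\pi=\{A\cap S,B\cap S\}$ of $S$.
\end{proof}

When $|A|$ and $|B|$ are odd, we orient $W_I$ as the sum of the even-dimensional
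spaces $W_A$ and $W_B$. For all other splittings $N(A)\otimes N(B)=0$, by
Corollary~\ref{cor:parity}.

\begin{lemma}\label{lem:gysin}
Let $(A,B)$ be a proper splitting with $|A|$ and $|B|$ odd. If $r\geq2$, then
$\delta_{A,B}\,z_I(P)=0$ for all $P$. If $r=1$ and $p$ is the Pontryagin class,
then
\[
\delta_{A,B}\,z_I(p^j)=\kappa\sum_{j'+j''=j-1}z_A(p^{j'})\otimes z_B(p^{j''})
\]
for a constant $\kappa$ independent of $A$, $B$ and $j$.
\end{lemma}

\begin{proof}
Write $U_A=M(A)\smallsetminus Y(A)$, and let $F_A\to\tV(A)$ be the principal
$G$-bundle pulled back from $V(A)$. A point $\alpha\in F_A$ determines a linear
map $x_\alpha\colon W_A\to\R^n$. Use the same notation for $B$. We may assume
that $U_A$ and $U_B$ are nonempty.

Form the fiberwise join of $F_A$ and $F_B$ over $\tV(A)\times\tV(B)$, and let $X$
be its quotient by the diagonal action of $G$. Then
\[
\rho\colon X\to\tV(A)\times\tV(B)
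\]
is a fiber bundle with structure group $G\times G$. Its fiber $(G*G)/G$ is the
unreduced suspension of $G$. The fundamental classes of the base and the fiber
give a Borel--Moore class $[X]$. Sending a point $(\alpha,\beta,s)$ of the join
to the normalization of $(1-s)x_\alpha\oplus sx_\beta$ defines a map $X\to V(I)$.
It pulls the principal bundle of $V(I)$ back to the fiberwise join.

We first replace $\tV(I)$ by $X$. Let $X'\subset\tV(I)$ be the preimage of
$U_A\times U_B$. Both $X$ and $X'$ map to $V(I)\times U_A\times U_B$, and both
are proper over $U_A\times U_B$. Let $\Omega$ be the union of their images. Let
$V'\subset V(I)$ be the open set of configurations of distinct points whose
restrictions to $A$ and $B$ have rank at least $n-1$. In each of $X$, $X'$ and
$\Omega$, the preimage of $V'$ is a copy of $V'$ whose complement has smaller
dimension. So $[X]$ and $[X']$ have the same image in $\BM_*(\Omega)$, up to
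sign. If $r=1$ this sign is independent of $A$ and $B$, because $W_A$, $W_B$,
$V(A)$ and $V(B)$ all have even dimension. Capping with $P$ and pushing forward,
we see that $\pm\delta_{A,B}\,z_I(P)$ is the image of
\[
\rho_*(P\cap[X])=\rho_!(P)\cap\bigl([\tV(A)]\times[\tV(B)]\bigr),
\]
where $\rho_!$ is integration along the fiber.

By naturality we may compute $\rho_!(P)$ in the universal bundle over
$BG\times BG$. Its total space is the double mapping cylinder of two copies of
the diagonal $BG\to BG\times BG$. Put $\mathcal A=H^*(BG\times BG)$, and let
$\mathfrak a\subset\mathcal A$ be the kernel of restriction to the diagonal. By
Mayer--Vietoris, the cohomology of the total space is
\[
\{(h,h')\in\mathcal A\times\mathcal A\mid h-h'\in\mathfrak a\},
\]
and the class $P$ is $(P\otimes1,1\otimes P)$. The map $\rho_!$ is
$\mathcal A$-linear and kills the pairs $(h,h)$. Hence
$\rho_!(h,h')=\phi(h-h')$ for an $\mathcal A$-linear map
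$\phi\colon\mathfrak a\to\mathcal A$ that lowers degrees by $\dim G+1$.

If $r\geq2$, then $\mathfrak a$ contains two coprime polynomials. So $\phi$ is
multiplication by an element of $\mathcal A$, which has negative degree and must
vanish. If $r=1$, then $\mathfrak a$ is generated by $p\otimes1-1\otimes p$,
whose degree is $4=\dim G+1$. So $\phi$ is a constant times division by this
element. Dividing $p^j\otimes1-1\otimes p^j$ gives the formula.
\end{proof}

Suppose that $r=1$ and $|I|=2e+1\geq3$. Then $H^*(V(I))=\Q[p]/(p^e)$, so
\begin{equation}\label{eq:truncate}
z_I(p^j)=0\qquad\text{for }j\geq e.
\end{equation}
The class $z_I(p^j)$ has degree $6e-4-4j$, and $K'(I)=\RP^{2e-1}$. Hence
$\Lambda_0(I)$ is spanned by $z_I(p^{e-1})$, and the classes $b_*z_I(p^j)$ with
$j<e-1$ form a basis of $\tH_*(K(I))$.

\begin{lemma}\label{lem:commute}
For all $r\geq1$ and all splittings,
$\delta_{A,B}\,\epsilon=(\epsilon\otimes\epsilon)\,\delta_{A,B}$.
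\end{lemma}

\begin{proof}
Since $\delta_{A,B}$ preserves connected classes, we need only show that
\[
\delta_{A,B}\nu\in N_0(A)\otimes N(B)+N(A)\otimes N_0(B)
\]
for $\nu\in N_0(I)$. This is clear if the splitting is not proper. If it is
proper and $\nu\in\Lambda_0(I)$, then Lemma~\ref{lem:gysin} and
\eqref{eq:truncate} show that $\delta_{A,B}\nu$ lies in
$\Lambda_0(A)\otimes\Lambda_0(B)$. By Lemma~\ref{lem:rules}, the property of
satisfying the displayed condition for all splittings is preserved under
composition with connected classes.
\end{proof}

\begin{proposition}\label{prop:primitive}
The spaces $\Gamma(I)$ can be chosen to consist of primitive classes, compatibly
with bijections.
\end{proposition}

\begin{proof}
If $r\geq2$, or if $r=1$ and $\kappa=0$, then every $\epsilon z_I(P)$ is
primitive by Lemmas~\ref{lem:gysin} and~\ref{lem:commute}. These classes map
onto $\tH_*(K(I))$ by Theorem~\ref{thm:free}(b). Permutations act on them by
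the sign, so any graded subspace of their span is invariant.

Now let $r=1$ and $\kappa\neq0$. All connected classes then have even degree. We
adapt the usual passage from group-like elements to primitive elements. By a
\emph{family} $\Phi$ we mean a class $\Phi_I\in\cC(I)$ for each $I$ and each
orientation of $W_I$, compatible with bijections and changing sign with the
orientation. Call $\Phi$ \emph{multiplicative} if it is $1$ on singletons and
$\delta_{A,B}\Phi_I=\Phi_A\otimes\Phi_B$ for all splittings.

For odd $|I|\geq3$ put
\[
\Psi_I=\kappa\sum_{j\geq0}\epsilon z_I(p^j),
\]
and put $\Psi=1$ on singletons. The sum is finite by \eqref{eq:truncate}. The
family $\Psi$ is multiplicative by Lemmas~\ref{lem:gysin}
and~\ref{lem:commute}. By Theorem~\ref{thm:free}(b), the nonzero homogeneous
components of $b_*\Psi_I$ form a basis of $\tH_*(K(I))$.

We claim that for each odd $a\geq3$ there is a multiplicative family $\Phi$ with
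\[
\Phi_J=0\quad(1<|J|<a),\qquad b_*\Phi_J=b_*\Psi_J\quad(|J|\geq a).
\]
The classes $y_J=\Phi_J$ with $|J|=a$ are then primitive, and their homogeneous
components span the desired space $\Gamma(J)$.

For $a=3$ take $\Phi=\Psi$. To pass from $a$ to $a+2$, define an operator $L$ on
families by
\[
(L\Theta)_I=\sum_{S\subset I,\ |S|=a}\Theta_{I/S}\circ y_S,
\]
with orientations chosen compatibly with $W_{I/S}=W_I/W_S$. Since $y$ is
primitive, Lemma~\ref{lem:rules} shows that only the terms with $S\subset A$ or
$S\subset B$ contribute to $\delta_{A,B}(L\Theta)_I$. It also shows that if
$\delta\Theta=\sum\Theta'\otimes\Theta''$ for all splittings, then
\[
\delta(L\Theta)=\sum\bigl(L\Theta'\otimes\Theta''+\Theta'\otimes L\Theta''\bigr).
\]
Hence $\exp(-L)\Phi$, which is a finite sum for each $I$, is multiplicative. It
agrees with $\Phi$ when $|J|<a$, and equals $y_J-y_J=0$ when $|J|=a$. When
$|J|>a$, it differs from $\Phi_J$ by composites that $b_*$ kills. This proves
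the claim.
\end{proof}

From now on we fix such a choice of the $\Gamma(I)$.

\subsection{Relations}\label{ss:relations}
We begin with odd $n$. In proving (i) and (ii) we may assume $I=A\cup B$.

For $i\in I$, let $I^+$ be obtained by replacing $i$ with two labels. Composing
with the unique point of the space on these two labels gives a \emph{doubling
map} $M(I)\to M(I^+)$. By Corollary~\ref{cor:parity}, $H_\pi\neq0$ only if all
blocks of $\pi$ are odd. Doubling commutes with the maps $\mu_\pi$, and it
changes one odd block into an even block. An even block carries no connected
classes. So doubling maps $H_\pi$ into the sum of the $H_\sigma$ for which
$\sigma$ has more blocks than $\pi$.

Doubling every element of $A\cap B$ gives a map $M(I)\to M(A\sqcup B)$ that
commutes with $f_A$ and $f_B$. By Lemma~\ref{lem:partitions}, the product
$\omega_T(x)\,\omega_{T'}(x')$ on $M(A\sqcup B)$ vanishes on every $H_\sigma$
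except the one with $\sigma=\{A,B\}$, which has two blocks. Therefore the
product on $M(I)$ vanishes on $H_\pi$ whenever $|\pi|+|A\cap B|>2$. This proves
(ii). It also shows that (i) need only be checked on $\cC(I)$, where the left
side is the functional $(x\otimes x')\,\delta_{A,B}$.

So let $A\cap B=\{i\}$, and let $R$ be any tree on $I$. Cut $R$ along the edges
of the path from the root to $i$. This writes a pure tensor in $\Gamma(R)$ as a
composite $s_k\circ\dots\circ s_1$. Each $s_j$ is a primitive class with a
distinguished input, leading toward $i$, and with connected classes inserted at
its other inputs. The pair $(A,B)$ induces a splitting of the labels of $s_j$ at
the distinguished input. By Lemma~\ref{lem:rules}(b),(c) and primitivity,
$\delta s_j$ is zero unless the other labels of $s_j$ all lie in $A$ or all lie
in $B$. In these two cases it is $s_j\otimes1$ and $1\otimes s_j$, respectively.

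By Lemma~\ref{lem:rules}(a), $\delta_{A,B}$ therefore kills $\Gamma(R)$ unless
$R$ is a shuffle of a tree $T_1$ on $A$ and a tree $T_2$ on $B$. In that case
$T_1$ and $T_2$ are determined by $R$, and $\delta_{A,B}$ restricts to the
canonical isomorphism $\Gamma(R)\to\Gamma(T_1)\otimes\Gamma(T_2)$. Dualizing
gives (i).

Now let $n$ be even. Relation (iii) is clear. For $B\subset C$, we claim that
$\omega_C(\chi)-\omega_B(\chi)$ vanishes on the open set
$O(B,C)\subset M(I)$ where $q_C|_{W_B}\neq0$. Indeed, choose a surjection
$\sigma\colon\R^m\to W_C$ and a projection $\tau\colon W_C\to W_B$. On $O(B,C)$,
the pullbacks of $q_C$ by $((1-s)\tau+s\cdot\mathrm{id})\,\sigma$ are nonzero
forms of rank at most $n$. They give a homotopy from $\iota_B(q_B)$ to
$\iota_C(q_C)$.

If classes vanish on the respective members of an open cover, their product is
zero. Relation (iv) follows, since $O(A,A\cup B)$ and $O(B,A\cup B)$ cover
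$M(I)$. For (v), consider the subspace of $K(C)$ of forms that vanish on every
$W_{B_j}$. It is a shape space on $a$ labels. So $\iota_C^*\chi$ vanishes on it,
and hence on an open neighborhood of it. The preimage of this neighborhood and
the sets $O(B_j,C)$ cover $M(I)$.

\subsection{Sufficiency of the relations}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Relations (i) and (ii) shorten any monomial in which two trees share a leaf. So
the algebra that they define is spanned by products of generators whose trees
have pairwise disjoint sets of leaves. These sets, together with the remaining
singletons, form a partition $\pi$ of $I$. By Lemma~\ref{lem:partitions}, the
image of such a product in $H^*(M(I))$ vanishes on $H_\sigma$ for
$\sigma\neq\pi$. If the $x$ run over bases of the spaces $E(T)$, then by
Theorem~\ref{thm:free}(c) the products belonging to $\pi$ give a basis of the
dual of $H_\pi$. Thus a spanning set of the abstract algebra maps to a basis of
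$H^*(M(I))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
For each $a$, fix a homogeneous basis of a complement of $\mathbf H_a$ in
$\mathbf H$. Let $\mathcal N$ be a family, possibly empty, of subsets of $I$ of
size at least $2$, any two of which are nested or disjoint. Define $\inp(C)$ for
$C\in\mathcal N$ as for a tree. Call $\prod_{C\in\mathcal N}\omega_C(\chi_C)$
\emph{standard} if each $\chi_C$ is in the chosen basis for $a=|\inp(C)|$.

The standard monomials span the algebra defined by (iii)--(v). Relation (iii)
merges two factors with the same set. Relation (iv) applies to two sets that
are neither nested nor disjoint. Relation (v) applies to a factor with
$\chi_C\in\mathbf H_{|\inp(C)|}$, taking the $B_j$ to be the inputs of $C$ that
are not singletons. Each step kills the monomial, or lowers the number of
factors, or keeps that number and raises the sum of the sizes of the sets. So
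the process terminates.

It remains to see that the standard monomials form a basis of $H^*(M(I))$. We
show, by induction on $|I|$ and then on $|\cG|$, that those with
$\mathcal N\subset\cG$ form a basis of $H^*(M_\cG)$. For $\cG=\{I\}$ this holds
because $\iota_I^*$ is onto. Let $\cG'=\cG\cup\{B\}$. For $C\in\cG$, the class
$\omega_C(\chi)$ restricts to $\omega_{\bar C}(\chi)$ on $Z=M_{\cG/B}$. By
induction, the standard monomials with $B\in\mathcal N\subset\cG'$ therefore
restrict to a basis of $H^*(Z)\otimes\tH^*(K(B))$. So the dual of \eqref{eq:les}
is a short exact sequence
\[
0\to H^*(M_\cG)\to H^*(M_{\cG'})\to H^*(Z)\otimes\tH^*(K(B))\to0,
\]
and the claim for $\cG'$ follows.
\end{proof}

\end{document}
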